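# Transport noise as a limit of unforced three-dimensional Euler flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing derivations of transport noise in fluid dynamics start from a system that contains an added fast driver, either chaotic or stochastic. We show that an ideal incompressible fluid in $\mathbb R^3$ needs no such driver. For any smooth noise fields, we construct random, smooth, compactly supported perturbations of the initial velocity. They vanish on larger and larger balls, and their vorticity tends to zero uniformly with all its derivatives. The resulting solutions of the unforced deterministic Euler equations remain smooth up to any time at which the stochastic Euler equations with Lie transport noise have a smooth solution. Almost surely, their velocities and flow maps converge to the stochastic ones in $C^\infty_{\rm loc}$ at every time outside a fixed null set. One sequence of perturbations serves all data in any prescribed $\sigma$-compact set.

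The result is pathwise and has two further consequences. First, a continuous path of flow maps and velocities is a limit of smooth finite-energy Euler flows, in this sense, if and only if it obeys Kelvin's circulation theorem. Second, any singularity that forms from smooth compactly supported vorticity can be postponed for an arbitrarily long time by adding arbitrarily weak vorticity arbitrarily far away.

**MSC Classification (2020):** 35Q31, 60H15, 76B03, 76B47, 93B05.

## 1 Introduction

A stochastic parameterisation replaces the unresolved part of a fluid motion by noise. Such models are usually selected according to the structure they preserve. The more basic question is whether they describe actual solutions of the deterministic equations. We study this question for

$$\partial_tu+u\cdot\nabla u+\nabla p=0,\qquad \operatorname{div}u=0\qquad\text{on }\mathbb R^3.\tag{1.1}$$

The flow maps $g_t$ of (1.1) are geodesics in the group of volume-preserving diffeomorphisms [Ar]. Relabelling symmetry gives Kelvin's circulation theorem, or equivalently Cauchy's formula $\omega_t=g_{t*}\omega_0$ for $\omega=\operatorname{curl}u$. Holm's Stochastic Advection by Lie Transport (SALT) [Ho] keeps this formula and makes the trajectories stochastic:

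$$\begin{aligned}
&\mathrm dg_t=(u_t+\xi_0)(g_t)\,\mathrm dt+\sum_{k=1}^K\xi_k(g_t)\circ\mathrm dW^k_t,\\
&\mathrm d\omega_t+[u_t+\xi_0,\omega_t]\,\mathrm dt+\sum_{k=1}^K[\xi_k,\omega_t]\circ\mathrm dW^k_t=0 .
\end{aligned}\tag{1.2}$$

See [CFH] for local well-posedness and [DH] for the characterisation by circulation.

Cotter, Gottwald and Holm [CGH] proposed that these trajectories arise by homogenisation of deterministic multi-scale motion. Diamantakis, Hu and Leahy [DHL] proved such a limit for composite flows $g^\varepsilon=\Xi^\varepsilon\circ\bar g^\varepsilon$. In their theorem an auxiliary chaotic ODE drives the fast factor, and the equation for the slow factor is chosen afterwards by a variational principle. A second line of work obtains transport noise from small scales that are stochastically forced [FP, DP, DeH] or prescribed as a Markov process [DHM]. In none of these results is the approximating system (1.1) itself.

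Removing the driver in three dimensions raises a regularity problem. The driver must now be part of the fluid. It must act much faster than the resolved flow and yet remain smooth for as long, although smooth solutions of (1.1) can break down [OAI, Zh, ABC]. Convex integration [DS, EPP] provides great flexibility, but for weak solutions. Controllability theorems [AS, Ni, Ne, GH] retain smoothness, but use a force or a boundary control.

**Main contributions.** Theorem 2.3 shows that every composite flow is a limit of smooth, finite-energy, unforced Euler flows. Only the initial datum is modified, by a remote field of weak vorticity which we call the *bath*. This gives three results.

1. The system (1.2) is an almost sure limit of (1.1) with random data (Corollary 5.1). Since the same bath serves a whole class of resolved data, the equation for the drift is obtained as the response of the fluid, with no closure assumption.
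2. Singularities can always be postponed from afar (Corollary 5.2).
3. Kelvin's theorem is the only constraint on limits of this kind (Theorem 6.1).

The baths are constructed, and we do not claim that they are typical of turbulence. Section 6.2 discusses the scope of the result.

**Outline of the paper.**

- Section 2 defines composite flows and states the main theorem.
- Section 3 shows that nested shells of weak vorticity can impose any history of linear strain on the fluid they enclose.
- Section 4 converts linear strain into nonlinear deformation. A fluid that is briefly flattened into a thin layer is sheared by an amount determined by the X-ray transform of its vorticity. A long remote jet can have a prescribed X-ray transform while being small in every Sobolev norm. Combining these facts proves the main theorem.
- Section 5 treats the stochastic Euler equations and the postponement of singularities.
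- Section 6 classifies the attainable limits and compares modelling interpretations.
- Section 7 lists open problems, and Appendix A collects standard estimates.

## 2 Composite flows as limits of Euler flows

### 2.1 Geometric setting

Let $B_R$ be the ball of radius $R$ about the origin. Let $\mathcal V$ be the space of divergence-free fields in $C_c^\infty(\mathbb R^3;\mathbb R^3)$ with its usual topology. Thus convergent sequences and compact sets in $\mathcal V$ have supports in a fixed ball. Let $\mathcal G$ be the group of smooth diffeomorphisms of $\mathbb R^3$ with Jacobian one, with the $C^\infty_{\rm loc}$ topology. We write

$$\phi_*v=(D\phi\,v)\circ\phi^{-1},\quad \phi^*=(\phi^{-1})_*,\quad [v,\omega]=v\cdot\nabla\omega-\omega\cdot\nabla v,\quad \mathcal B=\operatorname{curl}(-\Delta)^{-1}.$$

The norms of $H^s(\mathbb R^3)$ and $H^s(D)$ are $\|\cdot\|_s$ and $\|\cdot\|_{s,D}$. Unless stated otherwise, $s\ge3$ is an arbitrary integer. An *Euler solution* always means the smooth finite-energy solution of (1.1) with initial vorticity in $\mathcal V$.

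Fix a radial function $\chi_0\in C_c^\infty(B_2)$ equal to one on $B_1$, and set

$$\Pi_Rv=\operatorname{curl}\Big(\chi_0(x/R)\int_0^1 r\,v(rx)\times x\,\mathrm dr\Big).$$

This maps smooth divergence-free fields continuously from $C^\infty_{\rm loc}$ to $\mathcal V$, and $\Pi_Rv=v$ on $B_R$.

**Definition 2.1.** A *frame* is a continuous path $\Xi:[0,\infty)\to\mathcal G$ such that $\Xi_0=\mathrm{id}$ and $|D\Xi_t(y)^{-1}|\le C_T(1+|y|)$ for $t\le T$, for every $T$. A *step frame* satisfies the same conditions, except that it is piecewise constant and left-continuous. The *composite flow* with frame $\Xi$ and initial vorticity $\omega_0\in\mathcal V$ is the pair $(g,u)$ determined by

$$g_t=\Xi_t\circ\bar g_t,\qquad \partial_t\bar g_t=(\Xi_t^*u_t)\circ\bar g_t,\qquad \bar g_0=\mathrm{id},\qquad u_t=\mathcal B(g_{t*}\omega_0).\tag{2.1}$$

The mean vorticity $\bar\omega_t=\bar g_{t*}\omega_0$ solves the closed equation

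$$\partial_t\bar\omega+[\Xi_t^*\mathcal B\,\Xi_{t*}\bar\omega,\bar\omega]=0.\tag{2.2}$$

This is the random-coefficient formulation of [DHL, Section 4.1]. For $\Xi\equiv\mathrm{id}$ it is the Euler equation. The following facts are proved in Appendix A.1.

**Proposition 2.2.** *Let $\Xi$ and $\Xi^i$ be frames or step frames.*

*(a) For $\omega_0\in\mathcal V$, equation (2.2) has a unique maximal solution $\bar\omega\in C([0,T^*);\mathcal V)$, with $T^*=T^*(\omega_0,\Xi)>0$, and $\bar g_t\in\mathcal G$. If $T^*<\infty$, then $\|\bar\omega_t\|_3$ or $\operatorname{supp}\bar\omega_t$ is unbounded as $t\uparrow T^*$.*

*(b) Let $T<T^*(\omega_0,\Xi)$ and $\omega_0^i\to\omega_0$. Suppose that the $\Xi^i_t$, $t\le T$, lie in a compact subset of $\mathcal G$, and that $\Xi^i_t\to\Xi_t$ for almost every $t\le T$. Then $T<T^*(\omega_0^i,\Xi^i)$ for large $i$, and $(\bar\omega^i,\bar g^i)\to(\bar\omega,\bar g)$ uniformly on $[0,T]$.*

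### 2.2 Statement of the Euler limit

Define

$$I_m=\bigcup_{j\ge1}\big(j2^{-m},\,j2^{-m}+4^{-m}\big),\qquad \mathcal N=\limsup_{m\to\infty}I_m.$$

By the Borel–Cantelli lemma, $\mathcal N$ is a null set. It contains no rational number, since $p/q\in I_m$ forces $2^m<q$.

**Theorem 2.3 (Euler limit).** *Let $\mathcal K\subset\mathcal V$ be $\sigma$-compact. To every frame $\Xi$ one can assign fields $w_n\in\mathcal V$, $n\ge1$, depending on $\Xi$ in a Borel way, such that*

$$w_n=0\ \text{ on }B_n,\qquad \|\operatorname{curl}w_n\|_{C^n(\mathbb R^3)}<1/n,\tag{2.3}$$

*and such that the following holds for every $\omega_0\in\mathcal K$. Let $(g,u)$ be the composite flow with data $(\omega_0,\Xi)$ and lifespan $T^*$. Let $u^n$ be the Euler solution with initial velocity $\mathcal B\omega_0+w_n$, with flow map $g^n$ and lifespan $T_n$. Then $\liminf_nT_n\ge T^*$, and*

$$g^n_t\to g_t,\qquad u^n_t\to u_t\qquad\text{in }C^\infty_{\rm loc}(\mathbb R^3)\quad\text{for every }t\in[0,T^*)\setminus\mathcal N .$$

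**Remark 2.4 (One bath for many data).** The sets

$$\{\omega\in\mathcal V:\ \operatorname{supp}\omega\subset\bar B_l,\ \ |\partial^\alpha\omega|\le l^{|\alpha|+1}(|\alpha|!)^l\text{ for all }\alpha\}$$

are compact. Hence $\mathcal K$ may contain all compactly supported Gevrey vorticities, of every order and size, together with any countable subset of $\mathcal V$.

### 2.3 Convergence of evolutions

The proof is a finite chain of approximations, which we describe in the following terms. An *evolution* $\Phi$ assigns to each $\omega_0\in\mathcal V$ a lifespan and, before that time, a path $(g_t,u_t)$.

Fix $T$ and $J\subset[0,T]$. We say that $\Phi^i$ *converges to $\Phi$ on $J$* if the following holds whenever $\omega_0^i\to\omega_0$ and $t\le T$ is below the lifespan of $\Phi(\omega_0)$. For large $i$, the time $t$ is below the lifespan of $\Phi^i(\omega^i_0)$, and $\Phi^i(\omega^i_0)\to\Phi(\omega_0)$ in $C^\infty_{\rm loc}$, uniformly on $J\cap[0,t]$.

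Every evolution used below depends continuously on its datum, meaning that the constant sequence converges. Passing to convergent subsequences therefore gives the following uniformity.

> **(U)** Let $\mathcal C$ be a compact set of pairs $(\omega_0,t)$, with $t\le T$ below the lifespan of $\Phi(\omega_0)$. Then for large $i$ the same is true for $\Phi^i$, and the convergence is uniform over the pairs in $\mathcal C$ with $t\in J$.

A *kicked evolution* follows the Euler equations except at finitely many positive times. Immediately after each of these times, finitely many kicks are applied in turn. A kick replaces $(g,\omega)$ by $(\kappa\circ g,\kappa_*\omega)$, where $\kappa\in\mathcal G$ is fixed or depends continuously on the current vorticity. The velocity is always $\mathcal B\omega$. By Proposition 2.2, such an evolution depends continuously on its datum and its kicks.

## 3 Linear frames from weak vortex shells

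Fix $T>0$. Let $\mathbb S$ be the space of traceless symmetric $3\times3$ matrices, and let $\mathbb X=C([0,T];\mathbb S)$. For $A\in\mathbb X$, define the linear frame $F_A$ by $\dot F_A=AF_A$ and $F_A(0)=I$, held constant after time $T$.

A *shell* is an Euler solution $U$ on $[0,T]$ whose initial vorticity $\Omega_0$ is even and vanishes near the origin. Then $U$ is odd, the origin is fixed, and the vorticity $\Omega_t$ vanishes near it. Hence the *strain* $\nabla U(\cdot,0)$ belongs to $\mathbb X$.

### 3.1 Insertion into a large shell

**Lemma 3.1.** *Let $U$ be a shell with strain $A$. As $L\to\infty$, the Euler evolution started from $\omega_0+\Omega_0(\cdot/L)$ converges on $[0,T]$ to $(g_t,\,u_t+A(t)x)$. Here $(g,u)$ is the composite flow with frame $F_A$ started from $\omega_0$.*

*Proof.* The map $g$ is the flow of $v=\mathcal B\omega+Ax$, where $\omega=g_*\omega_0$. Let $\omega_0^L\to\omega_0$, and work on a compact subinterval of $[0,T]$, starting at $0$, on which $g$ exists.

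Write the Euler vorticity as $\omega^L+\Omega^L(\cdot/L)$, by pushing forward its two initial parts separately. Then $\omega^L$ and $\Omega^L$ are Lie transported by

$$v^L=\mathcal B\omega^L+L(\mathcal B\Omega^L)(\cdot/L),\qquad V^L=\mathcal B\Omega^L+L^{-1}(\mathcal B\omega^L)(L\,\cdot),$$

respectively. Choose $B_R$ to contain, with a margin, the $g$-trajectories of a ball that contains all the $\operatorname{supp}\omega_0^L$. Choose $D=\{\rho<|x|<\rho^{-1}\}$ to contain all the $\operatorname{supp}\Omega_t$ with a margin. Set

$$E=\|\omega^L-\omega\|_s+L\|\Omega^L-\Omega\|_s .$$

Suppose that $E\le1$, $\operatorname{supp}\omega^L\subset B_R$ and $\operatorname{supp}\Omega^L\subset D$. For $|x|\ge2R$ we have $|\nabla^k\mathcal B\omega^L|\le C_k|x|^{-2-k}$. Therefore

$$\|V^L-U\|_{s+1,D}\le C(E/L+L^{-3}).$$

On $B_{\rho/2}$, the field $\mathcal B(\Omega^L-\Omega)$ and each of its derivatives are $O(E/L)$. Also, $LU(t,x/L)-A(t)x=O(1/L)$ in every $C^k(B_R)$. Therefore

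$$\|v^L-v\|_{s+1,B_R}\le C(E+L^{-1}).$$

The difference estimate (A.3), applied to both components, gives $\dot E\le C(E+L^{-1})$. So $E=o(1)$. The trajectories carrying the two supports then stay within $o(1)$ of those of $v$ and $U$. All three assumptions are thus strictly improved, and by Proposition 2.2(a) they hold on the whole interval. Since $s$ and $R$ may be taken arbitrarily large, $v^L\to v$ in $C^\infty_{\rm loc}$ uniformly in time, and the flows converge. ∎

### 3.2 Density of strain histories

Many weak vortices at separated scales can generate a large deformation. This idea goes back to Bourgain and Li [BL]; see also [El, CMZ]. We need to prescribe the deformation at all times.

**Proposition 3.2.** *For every $\eta>0$, the strains of shells with $\|\Omega_0\|_{L^\infty}\le\eta$ and $U_0\in\mathcal V$ are dense in $\mathbb X$.*

We use the invariance theorem of Brezis [Br]. *Let $\mathcal R$ be a closed subset of a Banach space and $X$ a locally Lipschitz vector field. If $\operatorname{dist}(A+\varepsilon X(A),\mathcal R)=o(\varepsilon)$ as $\varepsilon\downarrow0$ for every $A\in\mathcal R$, then forward integral curves of $X$ that start in $\mathcal R$ remain in $\mathcal R$.* The use of conjugated vector fields in Step 3 is borrowed from geometric control theory [Su].

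*Proof.* The requirement $U_0\in\mathcal V$ can be imposed at the end. Indeed, $\operatorname{curl}(\chi_0(\cdot/\rho)(-\Delta)^{-1}\Omega_0)$ tends to $U_0$ in every $H^s$ as $\rho\to\infty$. Its vorticity is $\Omega_0$ plus an even term of size $O(\rho^{-3})$ with disjoint support. By the classical continuity of (1.1) in $H^s$, the strains converge.

Let $\mathcal R_0$ be the set of strains of shells with $\|\Omega_0\|_{L^\infty}\le\eta$, and let $\mathcal R\ni0$ be its closure. For $A\in\mathcal R$, put

$$\mathcal T_A=\{C\in\mathbb X:\ \operatorname{dist}(A+\varepsilon C,\mathcal R)=o(\varepsilon)\text{ as }\varepsilon\to0\}.$$

This set is closed. We shall prove that $\mathcal T_A=\mathbb X$ for every $A\in\mathcal R$. The invariance theorem, applied to constant vector fields, then gives $\mathcal R=\mathbb X$.

*Step 1: adding one weak shell.* Let $\gamma\in\mathcal V$ vanish near the origin, and set

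$$S_\gamma(F)=\nabla\mathcal B(F_*\gamma)(0),\qquad F\in SL_3(\mathbb R).$$

The kernel of $\nabla\mathcal B$ is even, so replacing $\gamma$ by its even part does not change $S_\gamma$. Assume that $\gamma$ is even.

For small $|\varepsilon|$, estimates (A.2) and (A.4) show that the composite flow with frame $F_A$ and datum $\varepsilon\gamma$ exists on $[0,T]$, with $\bar\omega_t=\varepsilon\gamma+O(\varepsilon^2)$ in each $H^s$. Its velocity therefore satisfies

$$\nabla u_t(0)=\varepsilon S_\gamma(F_A(t))+O(\varepsilon^2).$$

Suppose that $A\in\mathcal R_0$ and $|\varepsilon|\|\gamma\|_{L^\infty}\le\eta$. For large $L$, the field $\varepsilon\gamma+\Omega_0(\cdot/L)$ is even, bounded by $\eta$, and zero near the origin. Lemma 3.1 gives $A+\nabla u(\cdot,0)\in\mathcal R$. By Proposition 2.2(b) the same conclusion holds for $A\in\mathcal R$. Hence $\mathcal T_A$ contains the closure of the linear space $\{S_\gamma(F_A)\}_\gamma$.

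*Step 2: line vortices.* For $F\in SL_3(\mathbb R)$ define

$$f_l=F^{-T}e_l,\qquad a=Fe_3=f_1\times f_2,\qquad \tau=\frac{-f_1\cdot f_2+i|a|}{|f_2|^2},\qquad N=f_1+\tau f_2 .$$

The vectors $\operatorname{Re}N$, $\operatorname{Im}N$, $a$ form a positively oriented orthogonal basis, and the first two have length $|a|/|f_2|$. Hence $c\mapsto\operatorname{Re}(c\,N\otimes N)$ is an isomorphism from $\mathbb C$ onto the plane $\mathbb S(a)=\{C\in\mathbb S:Ca=0\}$.

Consider the unit line vortex parallel to $e_3$ through $(-b,1,0)$, where $b\in\mathbb R$. Its image under $F$ is the line $\{N\cdot x=\tau-b\}$, with velocity $\frac1{2\pi}\nabla\operatorname{Im}\log(N\cdot x-\tau+b)$. The gradient of this velocity at the origin is

$$\frac1{2\pi}\operatorname{Re}\big[\,i(\tau-b)^{-2}N\otimes N\big].$$

This is a limit of functions $S_\gamma(F)$, locally uniformly in $F$. To see this, close a segment of length $2\rho$ of the line by a semicircle avoiding the origin, and mollify the loop. The kernel is homogeneous of degree $-3$, so the truncation error is $O(\rho^{-2})$.

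On any compact subset of the upper half-plane, every complex polynomial in $\tau$ is a uniform limit of real linear combinations of the functions $i(\tau-b)^{-2}$. Indeed, let $\nu$ be a complex measure on that set with $\operatorname{Re}\int i(\tau-b)^{-2}\mathrm d\nu=0$ for all real $b$. As a function of $b$, the integral is holomorphic near the closed lower half-plane and vanishes at infinity. By the maximum principle it vanishes there identically. Its Laurent expansion gives $\int\tau^k\mathrm d\nu=0$ for all $k\ge0$, and the Hahn–Banach theorem applies.

Consequently, for every complex polynomial $h$, the real-analytic vector field

$$X_h(A)(t)=\operatorname{Re}\big[h(\tau)N\otimes N\big]\Big|_{F=F_A(t)}$$

on $\mathbb X$ satisfies $X_h(A)\in\mathcal T_A$ for all $A\in\mathcal R$. Its local flow preserves $\mathcal R$ in both directions.

*Step 3: an explicit flow.* Along $F_A$, set

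$$Y(t)=\int_0^t\frac{|a|^2}{|f_2|^2}\,\mathrm dt',\qquad Q=I-\frac{a\otimes a}{|a|^2}-2\,\frac{f_2\otimes f_2}{|f_2|^2}.$$

Then $X_1(A)=\dot YQ$, $Qa=0$ and $Qf_2=-f_2$. The flow of $X_1$ is

$$\Psi_r(A)=A+\frac{r\dot Y}{1+rY}\,Q,\qquad r>-1/Y(T).\tag{3.1}$$

To check this, let a subscript $r$ mark the quantities attached to $\Psi_r(A)$. The equations $\dot a=Aa$ and $\dot f_2=-Af_2$ give

$$a_r=a,\qquad f_{2,r}=(1+rY)f_2,\qquad Q_r=Q,\qquad \operatorname{Im}\tau_r=\frac{\operatorname{Im}\tau}{(1+rY)^2}.\tag{3.2}$$

Thus $\partial_r\Psi_r(A)=\dot Y(1+rY)^{-2}Q=X_1(\Psi_r(A))$. The same kind of formula solves Elgindi's fundamental model [El].

Define

$$X_{h,r}(A)=D\Psi_r(A)^{-1}X_h(\Psi_r(A)).$$

For $r\ge0$, the smooth local maps $\Psi_{-r}\circ e^{\varepsilon X_h}\circ\Psi_r$ preserve $\mathcal R$. They have $\varepsilon$-derivative $X_{h,r}$ at $\varepsilon=0$. The same construction applies after a cyclic permutation of $e_1,e_2,e_3$. By composing finitely many of these maps, we see that $\mathcal T_A$ contains the linear span of all three families of vectors $X_{h,r}(A)$. It remains to show that this span is dense.

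*Step 4: an annihilating measure has no component in $\mathbb S(a)$.* Let $\mu$ be an $\mathbb S$-valued measure on $[0,T]$ that annihilates the span. Let $\mu'$ be its pointwise orthogonal projection onto $\mathbb S(a(t))$. We claim that $\mu'=0$.

Let $\mathbb X'=\{C\in\mathbb X:C(t)a(t)=0\text{ for all }t\}$. All elements of $A+\mathbb X'$ have the same vector $a(t)$, so $\Psi_r$ preserves this affine space. Hence $D\Psi_r(A)$ is an automorphism of $\mathbb X'$, and $X_{h,r}(A)\in\mathbb X'$. Thus $\mu'$ annihilates $X_{h,r}(A)$ for all $r\ge0$.

Suppose that $\mu'\ne0$, and let $t^*=\max\operatorname{supp}\mu'$. The values $X_h(A)(0)$ span $\mathbb S(a(0))$, so $t^*>0$. All our maps are causal: the output on $[0,t]$ depends only on the input on $[0,t]$. We may therefore replace $T$ by $t^*$ for the rest of this step.

The function $r\mapsto\langle\mu',X_{h,r}(A)\rangle$ is real-analytic for $r>r^*:=-1/Y(t^*)$, so it vanishes on this whole interval. For each such $r$, define a complex measure $\nu_r$ on $[0,t^*]$ by

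$$\operatorname{Re}\int c\,\mathrm d\nu_r=\big\langle\mu',\,D\Psi_r(A)^{-1}\operatorname{Re}(c\,N_r\otimes N_r)\big\rangle,\qquad c\in C([0,t^*];\mathbb C).$$

Then $\int h(\tau_r)\,\mathrm d\nu_r=0$ for every polynomial $h$. By causality, $D\Psi_r(A)$ and its inverse preserve the subspace of paths vanishing on any given $[0,t']$. For $t'<t^*$, the functional $\mu'$ is nonzero on this subspace. Hence $t^*\in\operatorname{supp}\nu_r$.

We now choose $r$ so that the end of the curve $\tau_r$ rises above the rest of it. By (3.2), for $r<0$,

$$\partial_t\log\operatorname{Im}\tau_r=\partial_t\log\operatorname{Im}\tau+\frac{2|r|\dot Y}{1+rY}.$$

There is $t'<t^*$ such that this is positive on $[t',t^*]$ for all $r$ close to $r^*$. As $r\downarrow r^*$, the maximum $M$ of $\operatorname{Im}\tau_r$ on $[0,t']$ stays bounded, whereas $\operatorname{Im}\tau_r(t^*)\to\infty$. Fix $r$ with $\operatorname{Im}\tau_r(t^*)>M$.

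The part of the curve $\tau_r$ in $H=\{\operatorname{Im}z>M\}$ is then traversed once, during an interval $(t'',t^*]$. It is a $C^1$ graph over a bounded interval of the imaginary axis, so its complement in $H$ is connected. The Cauchy transform

$$z\mapsto\int\frac{\mathrm d\nu_r(t)}{\tau_r(t)-z}$$

vanishes for large $|z|$. It therefore vanishes on that complement, and so almost everywhere in $H$. Applying $\bar\partial$ shows that the image of $\nu_r$ under $\tau_r$ vanishes in $H$. Thus $\nu_r=0$ on $(t'',t^*]$, which is a contradiction.

*Step 5: conclusion.* Write $\mu=C(t)|\mu|$. Step 4 and its cyclic permutations show that, $|\mu|$-almost everywhere, $C(t)$ is orthogonal to $\mathbb S(F_A(t)e_l)$ for $l=1,2,3$.

The quadratic form $x\cdot Cx$ is then a multiple of $|x|^2$ on each of the three planes $(F_Ae_l)^\perp$. The three constants agree, because the planes meet pairwise in lines. A quadratic form vanishing on three distinct planes is zero. So $C$ is scalar, and being traceless it vanishes. Hence $\mu=0$ and $\mathcal T_A=\mathbb X$. ∎

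## 4 Nonlinear frames from flattening and weak jets

Let $d$ be a unit vector. A smooth function $f$ on $d^\perp$, extended to be constant along $d$, defines the *shear* $\sigma_{d,f}(y)=y+f(y)d$ in $\mathcal G$. Define functions on $d^\perp$ by

$$\mathsf X_d\omega=\int_{\mathbb R}\omega(\cdot+rd)\,\mathrm dr,\qquad P_d\omega=\tfrac12|D|^{-1}\mathsf X_d(d\cdot\operatorname{curl}\omega),$$

where $|D|=(-\Delta_{d^\perp})^{1/2}$. The operator $d\cdot\operatorname{curl}$ differentiates only along $d^\perp$. Also, $\operatorname{curl}\operatorname{curl}=-\Delta$ on $\mathcal V$. Therefore

$$\|P_d\omega\|_{H^s(d^\perp)}\le\|\mathsf X_d\omega\|_{H^s(d^\perp)},\qquad P_d\operatorname{curl}w=\tfrac12|D|\,\mathsf X_d(d\cdot w)\quad(w\in\mathcal V).\tag{4.1}$$

### 4.1 The thin-layer limit

Let $F_{d,\lambda}=\lambda(I-d\otimes d)+\lambda^{-2}d\otimes d$.

**Lemma 4.1.** *Fix $\theta>0$, and let $\omega^\lambda\to\omega$ in $\mathcal V$ as $\lambda\to\infty$. For large $\lambda$, the solution of (2.2) with the constant matrix $F_{d,\lambda}$ in place of $\Xi_t$ and with datum $\omega^\lambda$ exists on $[0,\theta/\lambda]$. Its mean flow satisfies*

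$$\bar g_{\theta/\lambda}\longrightarrow\sigma_{d,\,\theta P_d\omega}\qquad\text{in }\mathcal G .$$

*Proof.* Take $d=e_3$, and let the subscript $h$ denote the first two components. Put

$$\varepsilon=\lambda^{-3},\qquad \vartheta=\lambda t,\qquad \zeta=(\bar\omega_h,\varepsilon\bar\omega_3),\qquad \nabla_\varepsilon=(\varepsilon\nabla_h,\partial_3).$$

With $\Delta_\varepsilon=\nabla_\varepsilon\cdot\nabla_\varepsilon$, define

$$V_\varepsilon\zeta=\nabla_\varepsilon\times(-\Delta_\varepsilon)^{-1}\zeta,\qquad K_\varepsilon\zeta=\big(\varepsilon(V_\varepsilon\zeta)_h,\,(V_\varepsilon\zeta)_3\big).$$

At the point $x=F_{d,\lambda}y$ the vorticity is $\lambda\zeta(y)$, and $\nabla_x=\lambda^2\nabla_\varepsilon$. The velocity there is thus $\lambda^{-1}V_\varepsilon\zeta$, and its pullback is $\lambda K_\varepsilon\zeta$. Equation (2.2) becomes

$$\partial_\vartheta\zeta+K_\varepsilon\zeta\cdot\nabla\zeta=\zeta\cdot\nabla_\varepsilon V_\varepsilon\zeta,\qquad \operatorname{div}K_\varepsilon\zeta=0.\tag{4.2}$$

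For every field $\zeta$ supported in $B_R$ we have, uniformly in $\varepsilon\le1$,

$$\|\nabla_\varepsilon V_\varepsilon\zeta\|_s\le\|\zeta\|_s,\qquad \|V_\varepsilon\zeta\|_{s,B_R}\le C_R\|\zeta\|_s.\tag{4.3}$$

The first bound follows from Plancherel's theorem. For the second, take the Fourier transform in $y_h$, with dual variable $k$. The operator $\nabla_\varepsilon(-\Delta_\varepsilon)^{-1}$ becomes convolution in $y_3$ with the bounded kernel

$$\tfrac12\big(ik/|k|,\,-\operatorname{sgn}y_3\big)\,e^{-\varepsilon|k||y_3|}.\tag{4.4}$$

Hence $\sup_{y_3}\|V_\varepsilon\zeta\|_{H^s(\mathbb R^2)}\le C\int\|\zeta\|_{H^s(\mathbb R^2)}\mathrm dy_3$. Derivatives that contain a factor $\partial_3$ are controlled by the first bound.

Let $f=P_{e_3}\omega$ and

$$\zeta^0(\vartheta,y)=\big(\omega_h(y_h,\,y_3-\vartheta f(y_h)),\,0\big).$$

Then $\partial_\vartheta\zeta^0+f\partial_3\zeta^0=0$, and $P_{e_3}\zeta^0=f$ for all $\vartheta$. Letting $\varepsilon\to0$ in (4.4) gives $(V_\varepsilon\zeta^0)_3\to P_{e_3}\zeta^0$ in $L^2_{\rm loc}$. By (4.3) and interpolation, $K_\varepsilon\zeta^0\to fe_3$ in $C^\infty_{\rm loc}$, uniformly for $\vartheta\le\theta$.

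The difference $\delta=\zeta-\zeta^0$ solves

$$\partial_\vartheta\delta+K_\varepsilon\zeta\cdot\nabla\delta=-K_\varepsilon\delta\cdot\nabla\zeta^0+\delta\cdot\nabla_\varepsilon V_\varepsilon\zeta+\zeta^0\cdot\nabla_\varepsilon V_\varepsilon\delta+\mathsf r_\varepsilon .$$

Since $\zeta^0_3=0$, the remainder is

$$\mathsf r_\varepsilon=(fe_3-K_\varepsilon\zeta^0)\cdot\nabla\zeta^0+\varepsilon\,\zeta_h^0\cdot\nabla_hV_\varepsilon\zeta^0,$$

which tends to zero in $H^s$. Also $\delta(0)\to0$.

Choose $B_R$ to contain, with a margin, the trajectories under $fe_3$, for $\vartheta\le\theta$, of a ball containing all the initial supports. As long as $\|\delta\|_s\le1$ and $\operatorname{supp}\zeta\subset B_R$, estimates (A.1) and (4.3) give

$$\frac{\mathrm d}{\mathrm d\vartheta}\|\delta\|_s\le C\|\delta\|_s+\|\mathsf r_\varepsilon\|_s .$$

So $\|\delta\|_s=o(1)$ and $K_\varepsilon\zeta=fe_3+o(1)$ on $B_R$. Both assumptions are strictly improved, and the solution exists up to $\vartheta=\theta$. Finally, $s$ and $R$ can be taken arbitrarily large. Thus $K_\varepsilon\zeta\to fe_3$ in $C^\infty_{\rm loc}$ uniformly in $\vartheta$, and the flows converge. ∎

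### 4.2 Prescribing the shears by remote jets

Let $d_1,\dots,d_q$ be pairwise non-parallel unit vectors. Let

$$f_i=\tfrac12|D|\operatorname{div}\beta_i,\qquad \beta_i\in C_c^\infty(d_i^\perp;d_i^\perp),\tag{4.5}$$

with $\beta_i$ extended to be constant along $d_i$. Fix $\theta>0$ and $\chi\in C_c^\infty(1,2)$ with $\int\chi=1$. For large $Z$, define the *jets*

$$\mathsf j_i=\frac1{\theta Z}\Big(\chi\big(\tfrac{d_i\cdot y}Z\big)(\operatorname{div}\beta_i)\,d_i-\frac1Z\chi'\big(\tfrac{d_i\cdot y}Z\big)\beta_i\Big),\qquad \Theta_i=\operatorname{curl}\mathsf j_i,\qquad \mathsf j=\sum_i\mathsf j_i .$$

Each $\mathsf j_i$ belongs to $\mathcal V$. It is supported in a tube of fixed radius around $\mathbb Rd_i$, where $Z\le d_i\cdot y\le2Z$. It is $O(Z^{-1})$ in each $C^k$ and $O(Z^{-1/2})$ in each $H^s$. Nevertheless, by (4.1),

$$\theta P_{d_i}\Theta_i=f_i.\tag{4.6}$$

Fix times for $q$ kicks, numbered in the order in which they occur. Let $\omega$ denote the current total vorticity. We compare two kicked evolutions:

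- $\Phi^Z$ starts from $\omega_0+\operatorname{curl}\mathsf j$, and its $i$th kick is $\sigma_{d_i,\,\theta P_{d_i}\omega}$;
- $\Phi$ starts from $\omega_0$, and its $i$th kick is $\sigma_{d_i,\,f_i+\theta P_{d_i}\omega}$.

**Lemma 4.2.** *As $Z\to\infty$, $\Phi^Z$ converges to $\Phi$ on $[0,T]$.*

*Proof.* Let $\omega_0^Z\to\omega_0$, and let $g^Z$ and $g$ be the two flow maps. Write $C_b^\infty$ for the space of functions with all derivatives bounded on $\mathbb R^3$. We propagate two statements through the Euler phases and the kicks.

(a) $g-\mathrm{id}\in C_b^\infty$, and $g^Z-g\to0$ in $C_b^\infty$.

(b) If kick $l$ has not yet occurred, then $g-\mathrm{id}$ and all its derivatives tend to zero as $y\to\infty$ within any bounded distance of $\mathbb Rd_l$.

Both hold initially. Statement (a) implies that $g^Z_*\omega_0^Z\to g_*\omega_0$ in $\mathcal V$. Moreover,

$$g^Z_*\Theta_l=\operatorname{curl}\big[\big((Dg^Z)^{-T}\mathsf j_l\big)\circ(g^Z)^{-1}\big],$$

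and $\mathcal B\operatorname{curl}$ is the Leray projection. So (a) also implies that $g_*^Z\Theta_l$ and $\mathcal Bg^Z_*\Theta_l$ are $O(Z^{-1/2})$ in every $H^s$.

*Euler phase.* At the start of the phase, the total velocities converge in every $H^s$. By the classical continuity of (1.1), the solutions and the displacements of their flows converge in every $H^s$ throughout the phase. The limiting displacement decays at infinity with all its derivatives. Composing with the earlier maps preserves (a) and (b).

*Kick $i$.* Let $l\ne i$. By (a), $g^Z_*\Theta_l$ is supported within a bounded distance of $\mathbb Rd_l$. Lines parallel to $d_i$ meet this tube in segments of bounded length. By the Cauchy–Schwarz inequality,

$$\|\mathsf X_{d_i}g^Z_*\Theta_l\|_{H^s(d_i^\perp)}\le C\|g^Z_*\Theta_l\|_s\to0 .$$

Now let $l=i$. By (a) and (b), $g^Z-\mathrm{id}\to0$ with all its derivatives, uniformly on the unit neighbourhood of $\operatorname{supp}\Theta_i$. Hence $g_*^Z\Theta_i-\Theta_i$ is $o(Z^{-1})$ in each $C^k$. It is supported in a cylinder of bounded radius and length $O(Z)$ along $d_i$. So its transform under $\mathsf X_{d_i}$ tends to zero in each $H^s(d_i^\perp)$.

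By (4.1) and (4.6), the profile of the kick in $\Phi^Z$ therefore converges in each $H^s(d_i^\perp)$ to $f_i+\theta P_{d_i}(g_*\omega_0)$. This preserves (a). The limiting profile decays at infinity in $d_i^\perp$ with all its derivatives. It thus decays along every tube around $\mathbb Rd_l$ with $l\ne i$, which preserves (b). ∎

### 4.3 Proof of the Euler limit

**Proposition 4.3.** *Let $\Xi$ be a frame and $n\ge1$. Let $\mathcal C$ be a compact set of pairs $(\omega_0,t)$ with $t\le n$ and $t<T^*(\omega_0,\Xi)$. There exist $m\ge n$ and $w\in\mathcal V$ satisfying (2.3), with the following property. For every $(\omega_0,t)\in\mathcal C$, the Euler solution $(g',u')$ with initial vorticity $\omega_0+\operatorname{curl}w$ has lifespan greater than $t$, and*

$$\|(g'_t,u'_t)-(g_t,u_t)\|_{C^n(\bar B_n)}<1/n\qquad\text{if }t\notin I_m .\tag{4.7}$$

*Proof.* Take $T=n$. We modify the evolution in six steps, fixing the parameters of each step before starting the next. By (U), each step can be made so that $\mathcal C$ stays below the lifespan and the added error in (4.7) is less than $1/(6n)$.

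*Step 1: kicks.* Let $t_j=j2^{-m}$. Replace $\Xi$ by the step frame equal to $\Xi_{t_j}$ on $(t_j,t_{j+1}]$. By Proposition 2.2(b), the composite flows converge on $[0,n]$ as $m\to\infty$. Fix a large $m\ge n$, and put $J=[0,n]\setminus I_m$.

Where the frame is constant, (2.1) says that $\partial_tg=u\circ g$. The new evolution is therefore a kicked evolution, with the kick $\Xi_{t_j}\circ\Xi_{t_{j-1}}^{-1}$ after time $t_j$.

*Step 2: shears.* By Lemma A.1, we can approximate each kick by a finite succession of shears $\sigma_{d_i,f_i}$. We may take all the directions pairwise non-parallel and all the profiles of the form (4.5).

*Step 3: jets.* For small $\theta$, replace the kicks by $\sigma_{d_i,f_i+\theta P_{d_i}\omega}$. Next apply Lemma 4.2 with $Z$ large. The datum becomes $\omega_0+\operatorname{curl}\mathsf j$, and the kicks become $\sigma_{d_i,\theta P_{d_i}\omega}$. We also arrange that $\mathsf j=0$ on $B_n$ and $\|\operatorname{curl}\mathsf j\|_{C^n}<1/(3n)$.

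*Step 4: flattening.* Replace the kicks after each $t_j$ by consecutive time intervals of length $\theta/\lambda$. Use the frame $F_{d_i,\lambda}$ on the interval belonging to kick $i$, and the identity at all other times. For large $\lambda$ these intervals lie in $I_m$.

Apply Lemma 4.1 to each interval in turn, and Proposition 2.2(b) to the Euler phases, whose lengths change by $o(1)$. As $\lambda\to\infty$, the composite flow with this step frame converges on $J$ to the evolution of Step 3.

*Step 5: smoothing.* On each of these intervals, replace $\lambda$ by a smooth function $\ell(t)\in[1,\lambda]$. Choose it equal to $1$ near the endpoints and equal to $\lambda$ outside a set of small measure. Proposition 2.2(b) gives convergence on $J$ as this measure tends to zero.

The new frame is $F_A$, where $A=(\dot\ell/\ell)(I-3d_i\otimes d_i)$ on the $i$th interval and $A=0$ elsewhere. Thus $A\in\mathbb X$ and $A=0$ on $J$. In particular, $A(0)=0$.

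*Step 6: shells.* By Proposition 3.2 with $\eta=1/(3n)$, there are shells $U^k$ with $U_0^k\in\mathcal V$ whose strains $A^k$ tend to $A$. Put

$$U^{k,L}=LU_0^k(\cdot/L),\qquad w=\mathsf j+U^{k,L}-\Pi_nU^{k,L}.$$

Then $w\in\mathcal V$ and $w=0$ on $B_n$. As $L\to\infty$, we have $\Pi_nU^{k,L}\to p^k:=\Pi_n(A^k(0)x)$ in $\mathcal V$. Since $A(0)=0$, also $p^k\to0$.

By Lemma 3.1, the Euler evolution started from $\omega_0+\operatorname{curl}w$ converges as $L\to\infty$. Its limit is the composite flow with frame $F_{A^k}$ and datum $\omega_0+\operatorname{curl}(\mathsf j-p^k)$, with $A^kx$ added to the velocity. As $k\to\infty$, this converges on $J$ to the evolution of Step 5.

Choose $k$ large, and then $L$ large. Every derivative of positive order of $\operatorname{curl}U^{k,L}=\Omega_0^k(\cdot/L)$ is $O(1/L)$, so (2.3) holds as well. ∎

*Proof of Theorem 2.3.* Write $\mathcal K$ as an increasing union of compact sets $\mathcal K_n$. Let $\mathcal C_n(\Xi)$ consist of the pairs $(\omega_0,t)\in\mathcal K_n\times[0,n]$ such that $t<T^*(\omega_0,\Xi)$ and

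$$\|\bar\omega_{t'}\|_3\le n,\qquad \operatorname{supp}\bar\omega_{t'}\subset\bar B_n\qquad\text{for all }t'\le t.$$

The set of triples $(\Xi,\omega_0,t)$ satisfying these conditions is closed. Indeed, the bounds pass to a limit triple below its lifespan by Proposition 2.2(b), and part (a) then shows that this lifespan exceeds $t$. In particular $\mathcal C_n(\Xi)$ is compact, and Proposition 4.3 supplies a pair $(m,w)$ for it.

For a fixed pair $(m,w)$, consider the frames for which the conclusion of Proposition 4.3 holds on $\mathcal C_n(\Xi)$. They form an open set. To see this, suppose that the conclusion fails at $(\omega_0^i,t^i)\in\mathcal C_n(\Xi^i)$, where $\Xi^i\to\Xi$. A subsequence converges to a pair in $\mathcal C_n(\Xi)$. By Proposition 2.2(b), and because $I_m$ is open, the conclusion fails at that pair too.

The frames form a separable metrisable space, so countably many of these open sets cover it. Assign to $\Xi$ the pair $(m_n,w_n)$ of the first set that contains it. This assignment is Borel and takes countably many values.

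Finally, let $\omega_0\in\mathcal K$ and $t<T^*$. For large $n$ we have $(\omega_0,t)\in\mathcal C_n(\Xi)$, and hence $T_n>t$. If also $t\notin\mathcal N$, then $t\notin I_{m_n}$ for large $n$, and (4.7) gives the convergence. ∎

## 5 Examples

### 5.1 Stochastic incompressible Euler equations

Let $\xi_0,\dots,\xi_K\in C_b^\infty$ be divergence-free, and let $W$ be a $K$-dimensional Brownian motion. The choice $\xi_0=0$ gives the model of [Ho]. The choice $\xi_0=\frac12\sum_{k,l}\Gamma^{kl}[\xi_k,\xi_l]$ gives the model with area correction of [DHL].

**Corollary 5.1.** *Let $\mathcal K\subset\mathcal V$ be $\sigma$-compact. There are random fields $w_n\in\mathcal V$, measurable with respect to $W$ and satisfying (2.3), such that almost surely the following holds for every $\omega_0\in\mathcal K$. Let $(g,u)$ be the maximal smooth solution of (1.2), with lifespan $T^*$. The solutions of (1.1) with initial velocities $\mathcal B\omega_0+w_n$ have lifespans with $\liminf T_n\ge T^*$, and $(g^n_t,u_t^n)\to(g_t,u_t)$ in $C^\infty_{\rm loc}$ for all $t\in[0,T^*)\setminus\mathcal N$.*

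*Proof.* Let $\Xi$ be the stochastic flow of

$$\mathrm d\Xi=\xi_0(\Xi)\,\mathrm dt+\sum_k\xi_k(\Xi)\circ\mathrm dW^k.$$

It is almost surely a continuous path in $\mathcal G$, and $\sup_y\mathbb E\sup_{t\le T}|D^l\Xi_t(y)|^8<\infty$ for $l=1,2$ [Ku]. Apply the Sobolev inequality on unit cubes, and sum over the cubes with weights $(1+|y|)^{-4}$. This gives $|D\Xi_t(y)|\le C(1+|y|)^{1/2}$ on $[0,T]$, with $C$ almost surely finite. Since $\det D\Xi_t=1$, we have $|D\Xi_t^{-1}|\le|D\Xi_t|^2$ pointwise for the inverse matrix. So $\Xi$ is almost surely a frame.

The solution of (2.2) is adapted, by uniqueness and Proposition 2.2(b). By the Kunita–Itô–Wentzell formula [Ku, LHLT], the substitution $(g,\omega)=(\Xi\circ\bar g,\Xi_*\bar\omega)$ makes (1.2) equivalent to (2.1)–(2.2); see [DHL, Sections 3.2 and 4.1]. Now apply Theorem 2.3 to each path of $\Xi$. ∎

The theorem uses no time regularity of $\Xi$ beyond continuity. It therefore applies equally to volume-preserving flows driven by geometric rough paths along compactly supported smooth fields.

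### 5.2 Postponing singularities

**Corollary 5.2.** *Let $u_0=\mathcal B\omega_0$ with $\omega_0\in\mathcal V$. For all $T,R,\delta>0$ and $k\in\mathbb N$, there is $w\in\mathcal V$ with*

$$w=0\ \text{ on }B_R,\qquad \|\operatorname{curl}w\|_{C^k(\mathbb R^3)}<\delta,$$

*such that the Euler solution with initial velocity $u_0+w$ is smooth on $[0,T]$.*

*Proof.* Let $\Xi$ be the flow of $-u_0$. Then $\Xi_t^*u_0=u_0$, so $g_t=\mathrm{id}$ and $u_t=u_0$ solve (2.1) for all time. Theorem 2.3 with $\mathcal K=\{\omega_0\}$ gives $T_n\to\infty$. ∎

Thus, for every $T$ and $k$, the vorticities with lifespan greater than $T$ are dense in $\mathcal V$ for the uniform $C^k$ norm. No information about the singularity is required. In particular, the corollary applies to the compactly supported data of [OAI].

## 6 Alternative modelling perspectives

### 6.1 Classification of the limits

We now determine all the limits that can be reached in the sense of Theorem 2.3.

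**Theorem 6.1.** *Let $g\in C([0,\infty);\mathcal G)$ with $g_0=\mathrm{id}$, and let $u\in C([0,\infty);C^\infty_{\rm loc})$ be divergence-free. The following are equivalent.*

*(i) Kelvin's theorem holds: $\operatorname{curl}u_t=g_{t*}\operatorname{curl}u_0$ for all $t$.*

*(ii) There are Euler solutions $(g^n,u^n)$, with lifespans tending to infinity, such that $(g_t^n,u^n_t)\to(g_t,u_t)$ in $C^\infty_{\rm loc}$ for all $t\notin\mathcal N$.*

*Proof.* Assume (ii). Since $0\notin\mathcal N$, Cauchy's formula passes to the limit for $t\notin\mathcal N$. By continuity it holds for all $t$.

Assume (i), and fix $n$. All errors below are measured in $C^n(\bar B_n)$. Choose $m\ge n$ so that $(g,u)$ varies by less than $1/n$ on each interval $[t_j,t_{j+1}]\subset[0,n]$, where $t_j=j2^{-m}$. Choose $B_\rho$ containing $B_{n+1}$ and all the sets $g_{t_j}^{-1}(B_{n+1})$.

Let $\mathcal G_c$ be the group of time-one maps of smooth, time-dependent, compactly supported divergence-free fields. By Lemma A.1 there are $\phi_j\in\mathcal G_c$ equal to $g_{t_j}$ on $B_\rho$, with $\phi_0=\mathrm{id}$. Put $\omega'=\operatorname{curl}\Pi_\rho u_0$. By (i), $\phi_{j*}\omega'=\operatorname{curl}u_{t_j}$ on $B_{n+1}$. Hence

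$$u_{t_j}-\mathcal B\phi_{j*}\omega'=\nabla h_j\quad\text{on }B_{n+1},$$

with $h_j$ harmonic. We produce these harmonic parts by moving auxiliary vortices. Harmonic approximation plays a similar role in [GH].

Choose disjoint solid half-cylinders $C_j$ that avoid $B_\rho$, the support of $\omega'$, and the supports of all the $\phi_l$. Let $z_j$ be an interior point on the axis of $C_j$. Let $\varphi_j$ be a radial bump of mass $4\pi$ centred at $z_j$ and supported inside $C_j$. Then

$$\mathcal B\operatorname{curl}(\partial^\alpha\varphi_j\,e_1)=\nabla\partial_1\partial^\alpha|x-z_j|^{-1}\quad\text{on }B_{n+1}.$$

By the Runge–Walsh theorem [Ga], every harmonic polynomial is a uniform limit on $\bar B_{n+1}$ of linear combinations of the functions $\partial^\alpha|x-z_j|^{-1}$. Moreover, $h_j$ is locally a limit of harmonic polynomials, and each harmonic polynomial is $\partial_1$ of another. So there is $\gamma_j\in\mathcal V$, supported in $\operatorname{supp}\varphi_j$, with $\mathcal B\gamma_j$ within $1/n$ of $\nabla h_j$.

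Let $\gamma_j'$ be a translate of $\gamma_j$ along $C_j$, so far away that the norms of the $\mathcal B\gamma'_j$ sum to less than $1/n$. Choose $\psi_j\in\mathcal G_c$, supported in $C_j$, with $\psi_{j*}\gamma_j'=\gamma_j$. Set

$$\tilde\omega_0=\omega'+\gamma_0+\sum_{l\ge1}\gamma_l',\qquad \tilde g^{(j)}=\phi_j\circ\psi_j\circ\psi_0^{-1}.$$

Then $\tilde g^{(0)}=\mathrm{id}$, $\tilde g^{(j)}=g_{t_j}$ on $B_\rho$, and

$$\tilde g^{(j)}_*\tilde\omega_0=\phi_{j*}\omega'+\gamma_j+\sum_{l\ne j}\gamma_l'.$$

Join these maps during the intervals of $I_m$. This gives the flow $\tilde g_t$ of a smooth, compactly supported, divergence-free field $v$, with $\tilde g_t=\tilde g^{(j)}$ on $(t_j,t_{j+1}]\setminus I_m$. Put $\tilde u_t=\mathcal B\tilde g_{t*}\tilde\omega_0$. On $[0,n]\setminus I_m$, the pair $(\tilde g,\tilde u)$ is within $3/n$ of $(g,u)$.

The pair $(\tilde g,\tilde u)$ is a global composite flow, whose frame is the flow of $v-\tilde u$. Apply Proposition 4.3 with $\mathcal C=\{\tilde\omega_0\}\times[0,n]$. We obtain $m'\ge n$ and an Euler solution on $[0,n]$ that is within $4/n$ of $(g,u)$ outside $I_m\cup I_{m'}$. Letting $n\to\infty$ proves (ii). ∎

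### 6.2 Modelling interpretations

Theorem 6.1 justifies the structural choice made in [Ho, DHL] and also shows its limits. Any closure obtained as a smooth limit of Euler velocities and flow maps must preserve circulation. On the other hand, the Euler equations place no restriction on the noise fields, the area correction, or the time statistics of the frame. These must come from a hypothesis on the initial ensemble.

Our ensemble differs from the small-scale chaotic one envisaged in [CGH, DHL]. It is spatially remote, and each realisation encodes a path of the noise. We obtain a derivation of (1.2) from (1.1) for this ensemble, but no statement about generic turbulent data. Two other features of the result cannot be avoided.

**Remark 6.2 (Exceptional times are necessary).** Suppose that $u_t^n$ converged locally uniformly in space for every $t$ in some interval. Fix a closed ball containing a limiting trajectory in its interior. By Baire's theorem, the $u^n$ would be uniformly bounded on this ball during a subinterval. The limiting trajectory would then be Lipschitz on a smaller interval. This is false for (1.2) wherever the noise does not vanish.

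**Remark 6.3 (The bath cannot be small in energy).** If $\|w_n\|_{L^2}\to0$, the $L^2$ stability estimate for (1.1) forces $u^n$ to converge to the deterministic solution for as long as that solution is smooth.

## 7 Concluding Remarks and Future Work

We have shown that the three-dimensional stochastic Euler equations with Lie transport noise are a limit of the unforced deterministic equations, through smooth solutions of finite energy. Weak shells supply the linear strain, weak jets store the nonlinear deformations, and brief flattening transfers these deformations to the resolved fluid. Each ingredient is perturbative at its own scale, which is why the solutions stay smooth.

**Open problems and future work.**

- Prove an analogue on $\mathbb T^3$. The shells use arbitrarily large scales, so a different source of strain is needed.
- Decide whether the flow maps can be made to converge uniformly in time. Remark 6.2 excludes this for the velocities only.
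- Replace the constructed bath by a statistically homogeneous ensemble, and identify the noise that it selects.

## A Appendix

### A.1 Energy estimates

We use the classical continuity of (1.1) in the following form [MB]. If initial velocities converge in every $H^s$ and the limiting solution is smooth on $[0,T]$, then the solutions eventually exist on $[0,T]$. They converge in every $C([0,T];H^s)$, and so do the displacements of their flows.

Let $D$ be a ball or a spherical shell, and let $v$ be smooth and divergence-free on $\bar D$. For $\delta$ compactly supported in $D$, integration by parts and the Moser commutator estimate [MB] give

$$|\langle v\cdot\nabla\delta,\delta\rangle_{H^s}|\le C\|v\|_{s,D}\|\delta\|_s^2.\tag{A.1}$$

Suppose that $\partial_t\omega+[v,\omega]=0$ and $\partial_t\omega'+[v',\omega']=0$, with both vorticities supported in $D$. The commutator and product estimates give

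$$\frac{\mathrm d}{\mathrm dt}\|\omega\|_s\le C\|v\|_{4,D}\|\omega\|_s+C\|v\|_{s+1,D}\|\omega\|_3,\tag{A.2}$$

$$\frac{\mathrm d}{\mathrm dt}\|\omega'-\omega\|_s\le C\|v'\|_{s+1,D}\|\omega'-\omega\|_s+C\|v'-v\|_{s+1,D}\|\omega\|_{s+1}.\tag{A.3}$$

*Proof of Proposition 2.2.* Let $\mathcal B_t=\Xi_t^*\mathcal B\,\Xi_{t*}$. For $\omega$ supported in $B_R$ and every integer $s\ge0$,

$$\|\mathcal B_t\omega\|_{s+1,B_R}\le C\|\omega\|_s,\tag{A.4}$$

uniformly for $\Xi_t$ in a compact subset of $\mathcal G$.

(a) Iterate the linear problems $\partial_t\omega^{k+1}+[\mathcal B_t\omega^k,\omega^{k+1}]=0$ with datum $\omega_0$. By (A.2) and (A.4), the iterates are bounded in $H^3$ and supported in a fixed ball for a time controlled by $\|\omega_0\|_3$ and $\operatorname{supp}\omega_0$. By (A.2), they are then bounded in every $H^s$ on the same interval. By (A.4) with $s=0$, they converge in $L^2$, and the same estimate gives uniqueness. The lower bound on the existence time gives the continuation criterion. Finally, $\mathcal B_t\bar\omega_t$ grows at most linearly, by Definition 2.1, so its flow is complete.

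(b) Choose $B_R$ to contain, with a margin, the $\bar g$-trajectories of a ball containing all the initial supports. The functions

$$\mathsf r_i(t)=\|(\mathcal B^i_t-\mathcal B_t)\bar\omega_t\|_{s+1,B_R}$$

are uniformly bounded and tend to zero almost everywhere. Let $E=\|\bar\omega^i-\bar\omega\|_s$. While $E\le1$ and $\operatorname{supp}\bar\omega^i\subset B_R$, estimates (A.3) and (A.4) give $\dot E\le C(E+\mathsf r_i)$. Thus $E\to0$, and the transporting fields converge in $L^1_tC^1(B_R)$. Both assumptions are strictly improved, so they hold on $[0,T]$. Since $s$ and $R$ may be taken arbitrarily large, the flows converge in $\mathcal G$. ∎

### A.2 Approximation by shears

The next lemma is a real counterpart of Andersén's theorem [An].

**Lemma A.1.** *Every $\phi\in\mathcal G$ agrees on any given ball with an element of $\mathcal G_c$. Moreover, $\phi$ is a limit in $\mathcal G$ of finite compositions of shears with profiles of the form (4.5). Their directions may be taken pairwise non-parallel, and not parallel to any of finitely many given vectors.*

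*Proof.* The maps $(\phi(ry)-\phi(0))/r$, $0\le r\le1$, join $D\phi(0)$ smoothly to $\phi-\phi(0)$. Since $SL_3(\mathbb R)$ is connected, $\phi$ is the time-one map of a smooth divergence-free field $v_t$. Replacing $v_t$ by $\Pi_Rv_t$, with $R$ large, proves the first claim.

Periodise $\Pi_Rv_t$ with a large period, and truncate its Fourier series. This approximates $v_t$ on the relevant ball, in any $C^k$, by a finite sum of fields $c(t)\cos(p\cdot y+\alpha)\,d$ with $p\cdot d=0$. Each summand generates shears. The Lie–Trotter products of these shears converge to the flow of the sum with all derivatives. Hence compositions of shears are dense in $\mathcal G$.

Conjugating the factors by small rotations makes their directions non-parallel. Finally, the profiles (4.5) are dense in $C^\infty_{\rm loc}(\mathbb R^2)$. Indeed, if a compactly supported distribution $\Lambda$ annihilates all of them, then $|k|\,k\,\hat\Lambda(k)=0$ for all $k$. Since $\hat\Lambda$ is continuous, $\Lambda=0$. ∎

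## References

[ABC] L. Alpöge, T. Buckmaster, M. P. Coiculescu. Finite-time singularity formation for the three-dimensional Euler equations. arXiv:2611.26772.

[An] E. Andersén. Volume-preserving automorphisms of $\mathbb C^n$. *Complex Variables Theory Appl.* 14 (1990).

[Ar] V. I. Arnold. Sur la géométrie différentielle des groupes de Lie de dimension infinie et ses applications à l'hydrodynamique des fluides parfaits. *Ann. Inst. Fourier* 16 (1966).

[AS] A. Agrachev, A. Sarychev. Controllability of 2D Euler and Navier–Stokes equations by degenerate forcing. *Comm. Math. Phys.* 265 (2006).

[BL] J. Bourgain, D. Li. Strong ill-posedness of the incompressible Euler equation in borderline Sobolev spaces. *Invent. Math.* 201 (2015).

[Br] H. Brezis. On a characterization of flow-invariant sets. *Comm. Pure Appl. Math.* 23 (1970).

[CFH] D. Crisan, F. Flandoli, D. D. Holm. Solution properties of a 3D stochastic Euler fluid equation. *J. Nonlinear Sci.* 29 (2019).

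[CGH] C. J. Cotter, G. A. Gottwald, D. D. Holm. Stochastic partial differential fluid equations as a diffusive limit of deterministic Lagrangian multi-time dynamics. *Proc. R. Soc. A* 473 (2017).

[CMZ] D. Córdoba, L. Martínez-Zoroa, F. Zheng. Finite time singularities to the 3D incompressible Euler equations for solutions in $C^\infty(\mathbb R^3\setminus\{0\})\cap C^{1,\alpha}\cap L^2$. arXiv:2308.12197.

[DeH] A. Debussche, M. Hofmanová. Rough analysis of two scale systems. arXiv:2306.15781.

[DH] T. D. Drivas, D. D. Holm. Circulation and energy theorem preserving stochastic fluids. *Proc. Roy. Soc. Edinburgh Sect. A* 150 (2020).

[DHL] T. Diamantakis, R. Hu, J.-M. Leahy. Variational closures for composite homogenised fluid flows. arXiv:2409.10408.

[DHM] A. Debussche, B. Hug, É. Mémin. From random advection to transport noise and the LU framework for the Navier–Stokes equations. arXiv:2611.05050.

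[DP] A. Debussche, U. Pappalettera. Second order perturbation theory of two-scale systems in fluid dynamics. *J. Eur. Math. Soc.* (2024).

[DS] C. De Lellis, L. Székelyhidi. The Euler equations as a differential inclusion. *Ann. of Math.* 170 (2009).

[El] T. M. Elgindi. Finite-time singularity formation for $C^{1,\alpha}$ solutions to the incompressible Euler equations on $\mathbb R^3$. *Ann. of Math.* 194 (2021).

[EPP] A. Enciso, J. Peñafiel-Tomás, D. Peralta-Salas. An extension theorem for weak solutions of the 3d incompressible Euler equations and applications to singular flows. arXiv:2404.08115.

[FP] F. Flandoli, U. Pappalettera. 2D Euler equations with Stratonovich transport noise as a large-scale stochastic model reduction. *J. Nonlinear Sci.* 31 (2021).

[Ga] S. J. Gardiner. *Harmonic Approximation.* Cambridge University Press, 1995.

[GH] O. Glass, T. Horsin. Prescribing the motion of a set of particles in a three-dimensional perfect fluid. *SIAM J. Control Optim.* 50 (2012).

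[Ho] D. D. Holm. Variational principles for stochastic fluid dynamics. *Proc. R. Soc. A* 471 (2015).

[Ku] H. Kunita. *Stochastic Flows and Stochastic Differential Equations.* Cambridge University Press, 1990.

[LHLT] A. Bethencourt de León, D. D. Holm, E. Luesink, S. Takao. Implications of Kunita–Itô–Wentzell formula for $k$-forms in stochastic fluid dynamics. *J. Nonlinear Sci.* 30 (2020).

[MB] A. J. Majda, A. L. Bertozzi. *Vorticity and Incompressible Flow.* Cambridge University Press, 2002.

[Ne] V. Nersesyan. Approximate controllability of Lagrangian trajectories of the 3D Navier–Stokes system by a finite-dimensional force. arXiv:1403.5369.

[Ni] H. Nersisyan. Controllability of 3D incompressible Euler equations by a finite-dimensional external force. arXiv:0810.3297.

[OAI] OpenAI. Preprint on finite-time blow-up for the unforced Euler equations on $\mathbb R^3$, September 2026.

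[Su] H. J. Sussmann. Orbits of families of vector fields and integrability of distributions. *Trans. Amer. Math. Soc.* 180 (1973).

[Zh] F. Zheng. Finite-time blowup of the Euler equation without forcing. arXiv:2610.02509.
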